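\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{key}[prop]{Key Inequality}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Card}{Card}
\newcommand{\Trinf}{\Tr_{\infty}}
\newcommand{\sinf}{s_{\infty}}
\newcommand{\Nk}{\mathrm{N}_{k/\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}_{A,2\Theta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The N\'eron--Tate height on abelian surfaces]
{A short proof of Pazuki's lower bound for the N\'eron--Tate height on abelian surfaces}
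\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textsc{R\'esum\'e}: Nous red\'emontrons la minoration de Pazuki
pour la hauteur canonique sur les jacobiennes de dimension 2 \`a partir de deux
formules classiques, dues \`a Riemann et \`a Thomae. La preuve est courte, demande
moins d'hypoth\`eses et donne de meilleures constantes.\par}

\medskip

{\small\noindent\textsc{Abstract}: We reprove Pazuki's lower bound for the canonical
height on Jacobians of dimension 2 from two classical formulas, due to Riemann and
Thomae. The proof compares the six odd theta functions near the origin with the ten
even theta constants. It needs neither a rational Weierstrass point nor the
simplicity of the Jacobian, and it replaces the constant $10087^{3^{16}}$ by
$10^{6}$.\par}

\section{The conjecture of Lang and Silverman}

\subsection{Presentation}

Throughout, $k$ is a number field and $d=[k:\Q]$. Lang \cite{Lan} predicted that a
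rational point of infinite order on an elliptic curve cannot have small height
compared with the curve. Silverman \cite{Sil} extended the prediction to every
dimension.

\begin{conj}[Lang, Silverman]
Given $k$ and $g$, there is $c>0$ with the following property. If $A/k$ is an abelian
variety of dimension $g$ and Faltings height $h_{\mathrm F}(A/k)$, if $\mathcal D$ is
an ample symmetric divisor, and if $P\in A(k)$ generates a Zariski dense subgroup,
then $\widehat h_{A,\mathcal D}(P)\geq c\max\{1,h_{\mathrm F}(A/k)\}$.
\end{conj}

For $g=1$, Hindry and Silverman \cite{HS} proved this with a constant depending on
the Szpiro ratio. David \cite{Dav} treated principally polarized varieties whose
height is controlled by a period matrix. More recently, Laga and Thorne \cite{LT}
proved a density one version for odd hyperelliptic Jacobians over $\Q$, and Looper
and Yap \cite{LY} settled the analogue over function fields of characteristic zero.
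Gao and Gu \cite{GG} obtained bounds over number fields for semistable varieties, in
terms of a generalized Szpiro ratio and a boundary height. The proofs in \cite{Dav}
and \cite{GG} go through auxiliary sections and zero estimates.

Our subject is the explicit bound in dimension 2 that Pazuki \cite{Paz} obtained by
decomposing the height into local heights. We give a much shorter proof of it.

\subsection{Results}

Let $C/k$ be a curve of genus 2 with an integral model $y^2=F(x)$, where
$F\in\mathcal O_k[x]$ has degree 5 or 6. The discriminant of the model is
$D=2^8\disc(F)$. As in \cite{Sto}, $\disc(F)$ is the discriminant of $F$ as a binary
sextic; for a monic quintic it is the usual one. Norms are taken in absolute value.
Any integral model is allowed, in particular one with $\Nk(D)$ minimal.

Let $A=\Jac(C)$, with its principal polarization $\Theta$. Write $M_k^\infty$ for the
set of archimedean places, $d_v=[k_v:\Q_v]$ and $n_v=d_v/d$. For $v\in M_k^\infty$ fix
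an embedding $\sigma_v:k\to\C$ inducing $v$, and an isomorphism of polarized varieties
$A_{\sigma_v}(\C)\simeq\C^2/(\Z^2+\tau_v\Z^2)$ with $\tau_v$ in the Siegel fundamental
domain $\mathcal F_2$. The off-diagonal entry $\tau_{12,v}$ is nonzero, since $\Theta$
is irreducible. Following \cite{Paz}, put
\[
\Trinf(A)=\sum_{v\in M_k^\infty}d_v\Tr(\Ima\tau_v),\qquad
\sinf(A)=\prod_{v\in M_k^\infty}|\tau_{12,v}|^{d_v},
\]
and abbreviate $R=\Nk(D)/\sinf(A)$. Here is Th\'eor\`eme 1.8 of \cite{Paz}, with its
original constants. It is stated there for $A$ geometrically simple and $C$ with a
rational Weierstrass point; we shall use neither assumption.

\begin{thm}[Pazuki]\label{pazuki}
Put $B_1=2\cdot10087^{4\cdot3^{16}d}$ and $B_2=B_1R^{10/3}$. Let $P\in A(k)$.

\smallskip\noindent
\textup{(Version A.)} Either $[n]P=O$ for some integer $1\le n\le B_1$, or
\[
\hh(P)\geq\frac{0.12}{d\,B_1^2}\Big(\Trinf(A)-\frac53\log R\Big).
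\]
\textup{(Version B.)} Suppose $R\geq10^{-10^8d}$. Either $[n]P=O$ for some integer
$1\le n\le B_2$, or
\[
\hh(P)\geq\frac{0.12}{d\,B_2^2}\Trinf(A).
\]
For arbitrary $R$, the same holds with $\max\{1,R\}$ in place of $R$ in $B_2$.
\end{thm}

\begin{rem}
Version B is printed in \cite{Paz} with no condition on $R$. The proof there needs the
parameter $10087\,R^{5/(6d)}$ to exceed $2$, so it tacitly assumes $R>10^{-5d}$, which
is more restrictive than our condition. Some condition is necessary: we show in
\S\ref{range} that the statement is false without one.
\end{rem}

Both versions follow from a single inequality.

\begin{thm}\label{main}
Put $B_0=2\cdot10^{24d}$ and let $B\geq B_0$ be real. If $P\in A(k)$ satisfies
$[n]P\neq O$ for all integers $1\le n\le B$, then
\[
d\,B^2\,\hh(P)\ \geq\ \frac3{20}\Trinf(A)+\frac15\log\sinf(A)
-\frac1{10}\log\Nk(D)+\frac12\log\frac B{B_0}.
\]
\end{thm}

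\begin{cor}\label{torsion}
If $\Trinf(A)>\frac53\log R$, then $\Card A(k)_{\mathrm{tors}}\le2^4\cdot10^{96d}$.
\end{cor}

From \cite{HS} and \cite{Paz} we keep the idea of moving a multiple of $P$ close to
the origin at all archimedean places. From \cite{Paz} we also keep the idea of taking
a difference of heights. The proof in \cite{Paz} uses the N\'eron functions of Flynn
and Smart \cite{FS}, Stoll's bound \cite{Sto} at the finite places, and a second
normalization at the infinite places. It matches the two normalizations over $k(A[3])$
by two product formulas for the points of order 3, one of them finished by computer.

All of this is replaced here by one Weil height $H$, the height of the vector of the
sixteen squared theta functions. Riemann's formula shows that $\hh(Q)$ is at least
$H(Q)-H(O)$, up to an absolute constant. We compute $H(Q)$ after dividing the vector
by the geometric mean of its six odd coordinates, and $H(O)$ after dividing by the
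geometric mean of its ten even coordinates. Near the origin the two products decay at
nearly the same exponential rate in $\Ima\tau_v$, and the gain comes from
$\frac16>\frac1{10}$. Since the products are symmetric, we never need to know which
characteristic belongs to which divisor at a given place.

\subsection{Archimedean domain}

For $\tau=\left(\begin{smallmatrix}\tau_1&\tau_{12}\\ \tau_{12}&\tau_2\end{smallmatrix}\right)
\in\mathcal F_2$, let $y_1,y_2,y_{12}$ be the imaginary parts of the entries. We use
only that the real parts lie in $[-\frac12,\frac12]$ and that
\begin{equation}\label{reduced}
y_2\geq y_1\geq2y_{12}\geq0,\qquad y_1\geq\sqrt3/2.
\end{equation}
Put $Y[\nu]={}^t\nu(\Ima\tau)\nu$ for $\nu\in\mathbb R^2$, and $L=y_1+y_2-y_{12}$.
Then \eqref{reduced} gives
\begin{equation}\label{easy}
Y[\nu]\geq\tfrac12(y_1\nu_1^2+y_2\nu_2^2),\qquad
L\geq\tfrac34\Tr(\Ima\tau),\qquad L\geq3y_{12}.
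\end{equation}

Section 2 introduces $H$ and compares it with the N\'eron--Tate height. Section 3
estimates $H(Q)-H(O)$. Section 4 proves Theorem \ref{main}, and Section 5 deduces the
other statements.

\section{Theta heights in dimension 2}

\subsection{Jacobian and theta functions}

A characteristic is a pair $m=(a,b)$ with $a,b\in\{0,\frac12\}^2$. Characteristics are
added modulo 1, and $m$ has the parity of $4a\cdot b$. Ten are even and six are odd.
Set
\[
\theta_m(z)=\theta_m(z,\tau)=\sum_{\nu\in a+\Z^2}
\exp\big(i\pi\,{}^t\nu\tau\nu+2i\pi\,\nu\cdot(z+b)\big).
\]
Let $\tau$ be a period matrix of $C$ for some complex embedding. We use three
classical facts.

\smallskip\noindent
\textbf{Half-periods} \cite[II.1, II.3]{Mum1}. The divisors of the $\theta_m$ are the
sixteen symmetric theta divisors. They have no common point, and the quotients
$\theta_m^2/\theta_{m'}^2$ are rational functions on $A$. If $m'=(a',b')$ and
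$t=\tau a'+b'$, then
\begin{equation}\label{half}
\theta_m(z+t)^2=\pm e_t(z)\,\theta_{m+m'}(z)^2,
\end{equation}
where $e_t$ has no zero and does not depend on $m$.

\smallskip\noindent
\textbf{Riemann's formula} \cite[II.6]{Mum1}. Evaluated at $(2z,0,0,0)$, it gives for
every $m$
\begin{equation}\label{riemann}
4\,\theta_m(z)^4=\sum_{m'\text{ even}}\pm\,\theta_{m'}(2z)\,\theta_{m'}(0)^3.
\end{equation}

\noindent
\textbf{Thomae's formula} \cite[IIIa.8.1]{Mum2}. Factor the binary sextic $F$ as
$\prod_{i=1}^6(\beta_iX-\alpha_iZ)$ and put $[ij]=\alpha_i\beta_j-\alpha_j\beta_i$, so
that $\disc(F)=\prod_{i<j}[ij]^2$. For each of the ten partitions $S$ of
$\{1,\dots,6\}$ into two triples, let $u_S$ be the product of the six $[ij]$ with
$i<j$ in the same triple. There are a constant $\gamma\neq0$ and a bijection
$S\mapsto m(S)$ onto the even characteristics such that
\begin{equation}\label{thomae}
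\theta_{m(S)}(0)^4=\pm\gamma\,u_S.
\end{equation}
Each index occurs twice in $u_S$, so this statement does not depend on the
factorization or on the coordinate on $\mathbb P^1$. It shows that $\theta_m(0)=0$
exactly when $m$ is odd.

\smallskip
For a Weierstrass point $W\in C(\bar k)$, let $\Theta_W$ be the image of $C$ under
$x\mapsto[x-W]$. Take one of these curves as $\Theta$. The symmetric theta divisors are
the $\Theta+T$ with $T\in A[2]$. Call $T$ \emph{odd} if $O\in\Theta+T$, and
\emph{even} otherwise. The six divisors with $T$ odd are the $\Theta_W$. We denote
their union by $\mathcal W$.

For $T\in A[2]$ choose $f_T\in\bar k(A)$ with divisor $2(\Theta+T)-2\Theta$. The
function $f_T(Q)f_T(Q+T)$ of $Q$ has trivial divisor, and we scale $f_T$ to make it
equal to $1$. We obtain a morphism
\[
\varphi=(f_T)_{T\in A[2]}:A\longrightarrow\mathbb P^{15},\qquad
\varphi^*\mathcal O(1)\simeq\mathcal O(2\Theta).
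\]

\begin{lem}\label{coordinates}
Take any embedding $\bar k\to\C$ and any period matrix for it. If $Q\in A(\bar k)$ has
complex coordinate $z$, then $\varphi(Q)$ equals $(\theta_m(z)^2)_m$, up to
multiplying the coordinates by fourth roots of unity and a bijection $T\leftrightarrow m$
that respects parity.
\end{lem}

\begin{proof}
Let $\Theta$ be the divisor of $\theta_{m_0}$, and let $T$ be the half-period $t$ of
characteristic $m'$. By \eqref{half}, the function $g=\theta_{m_0+m'}^2/\theta_{m_0}^2$
has the same divisor as $f_T$ and satisfies $g(z)g(z+t)=\pm1$. Hence $f_T=\zeta g$ with
$\zeta^2=\pm1$. Finally, $T$ is odd if and only if $\theta_{m_0+m'}(0)=0$.
\end{proof}

\subsection{Heights}

Let $h$ be the absolute logarithmic Weil height, defined with the maximum norm. Put
$H(Q)=h(\varphi(Q))$, so that $\hh(Q)=\lim_j4^{-j}H([2^j]Q)$. Comparisons between
canonical heights and heights in theta coordinates go back to Manin and Zarhin
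\cite{MZ}; see also \cite{DP}. We need only the easy direction.

\begin{lem}\label{comparison}
For every $Q\in A(\bar k)$ we have $\hh(Q)\geq H(Q)-H(O)-\frac23\log10$.
\end{lem}

\begin{proof}
Embed $\bar k$ in $\C$. By Lemma \ref{coordinates}, the projective points
$(\theta_m(z))_m$, $(\theta_m(2z))_m$ and $(\theta_m(0))_m$ are algebraic, of heights
$\frac12H(Q)$, $\frac12H([2]Q)$ and $\frac12H(O)$. The right side of \eqref{riemann}
consists of ten monomials of bidegree $(1,3)$ with coefficients $\pm1$. Therefore
\[
2H(Q)\le\tfrac12H([2]Q)+\tfrac32H(O)+\log10.
\]
This says that $\psi=H-H(O)-\frac23\log10$ satisfies $4\psi(Q)\le\psi([2]Q)$. So
$\psi(Q)\le4^{-j}\psi([2^j]Q)$ for all $j$, and the right side tends to $\hh(Q)$.
\end{proof}

\section{Differences of heights}

\subsection{Odd and even coordinates}

Define
\[
\Lambda^-(z,\tau)=2\log\frac{\max_m|\theta_m(z)|}{\prod_{m\text{ odd}}|\theta_m(z)|^{1/6}},
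\qquad
\Lambda^+(\tau)=2\log\frac{\max_m|\theta_m(0)|}{\prod_{m\text{ even}}|\theta_m(0)|^{1/10}}.
\]

\begin{key}\label{key}
Let $Q\in A(k)$ lie outside $\mathcal W$, and let $z_v$ be a complex coordinate of $Q$
at $v\in M_k^\infty$. Then
\[
\hh(Q)\geq\sum_{v\in M_k^\infty}n_v\big(\Lambda^-(z_v,\tau_v)-\Lambda^+(\tau_v)\big)
-\frac1{10d}\log\Nk(D)-\frac23\log10.
\]
\end{key}

\begin{proof}
Let $K/k$ be a finite extension over which the $f_T$, $\alpha_i$ and $\beta_i$ are
defined. For a place $w$ of $K$, let $|\cdot|_w$ extend the standard absolute value of
$\Q$ and put $n_w=[K_w:\Q_w]/[K:\Q]$.

Write $\varphi(Q)=(x_T)$ with $x_T\in K$. The six odd coordinates are nonzero, so the
product formula gives
\[
H(Q)=\sum_wn_w\log\frac{\max_T|x_T|_w}{\prod_{T\text{ odd}}|x_T|_w^{1/6}}.
\]
Every term is nonnegative. A place $w$ above $v\in M_k^\infty$ is induced by an
embedding that extends $\sigma_v$, so by Lemma \ref{coordinates} the logarithm at $w$
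equals $\Lambda^-(z_v,\tau_v)$. Since $\sum_{w\mid v}n_w=n_v$, we get
\begin{equation}\label{HQ}
H(Q)\geq\sum_{v\in M_k^\infty}n_v\Lambda^-(z_v,\tau_v).
\end{equation}

Compute $H(O)$ in the same way, using the ten even coordinates and the exponent $1/10$.
Above $v\in M_k^\infty$ the logarithm equals $\Lambda^+(\tau_v)$. At a finite place $w$,
Lemma \ref{coordinates} and \eqref{thomae} show that it equals
\[
\frac12\log\frac{\max_S|u_S|_w}{\prod_S|u_S|_w^{1/10}}.
\]
As $F$ is integral, Gauss's lemma gives
$|u_S|_w\le\prod_i\max\{|\alpha_i|_w,|\beta_i|_w\}^2\le1$. Each pair $i<j$ lies in a
triple of exactly four partitions, so $\prod_Su_S=\disc(F)^2$. The logarithm at $w$ is
thus at most $-\frac1{10}\log|\disc(F)|_w\le-\frac1{10}\log|D|_w$. Summing, we find
\begin{equation}\label{HO}
H(O)\le\sum_{v\in M_k^\infty}n_v\Lambda^+(\tau_v)+\frac1{10d}\log\Nk(D).
\end{equation}
Now insert \eqref{HQ} and \eqref{HO} into Lemma \ref{comparison}.
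\end{proof}

\subsection{Estimates at the archimedean places}

Fix $\tau\in\mathcal F_2$. For $m=(a,b)$ put
\[
\mu_m=y_1a_1^2+y_2a_2^2-2y_{12}a_1a_2.
\]
Each nonzero $a$ occurs in two odd and two even characteristics. Hence
\begin{equation}\label{sum}
\sum_{m\text{ odd}}\mu_m=\sum_{m\text{ even}}\mu_m=L.
\end{equation}
Let $G(r,s)=r^2-rs+s^2$. For $\nu\in a+\Z^2$ and $(r,s)=(|\nu_1|,|\nu_2|)$ we have
\begin{equation}\label{gap}
Y[\nu]-\mu_m\ \geq\ y_1(r^2-a_1^2)+y_2(s^2-a_2^2)-2y_{12}(rs-a_1a_2)
\ \geq\ y_1\big(G(r,s)-G(a)\big)\ \geq\ 0.
\end{equation}
The second inequality uses $s\geq a_2$, $rs\geq a_1a_2$ and \eqref{reduced}. The third
is clear for $a=0$. Otherwise $4G(a)=1$, while $4G(r,s)$ is a positive integer.

\begin{lem}\label{near}
Let $z=\xi+\tau\eta$ with $\xi,\eta\in[-\varepsilon,\varepsilon]^2$ and
$\varepsilon\le10^{-4}$. For every $m$,
\[
|\theta_m(z)-\theta_m(0)|\le4\cdot10^4\,\varepsilon\,e^{-2.7\mu_m}.
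\]
\end{lem}

\begin{proof}
We have $|z_j|\le\varepsilon(1+|\tau_j|+|\tau_{12}|)\le\varepsilon(2+\frac32y_j)
\le4\varepsilon y_j$. For $\nu\in\frac12\Z^2$ we have $|\nu_j|\le2\nu_j^2$, so
\eqref{easy} gives $2\pi|\nu\cdot z|\le32\pi\varepsilon Y[\nu]\le\lambda Y[\nu]/10$,
where $\lambda=1010\,\varepsilon\le1$. By convexity,
\[
|e^{2i\pi\nu\cdot z}-1|\le e^{\lambda Y[\nu]/10}-1\le\lambda e^{Y[\nu]/10}.
\]
By \eqref{gap} and \eqref{easy},
$(\pi-\frac1{10})Y[\nu]\geq3Y[\nu]\geq2.7\mu_m+\frac18(\nu_1^2+\nu_2^2)$. Hence
\[
|\theta_m(z)-\theta_m(0)|\le\lambda e^{-2.7\mu_m}\sum_{\nu\in a+\Z^2}e^{-(\nu_1^2+\nu_2^2)/8}
\le\lambda e^{-2.7\mu_m}\big(1+\sqrt{8\pi}\big)^2,
\]
because the sum of a Gaussian over a translate of $\Z$ is at most its maximum plus its
integral. The last factor is less than $37$.
\end{proof}

That the leading terms dominate the theta constants on $\mathcal F_2$ is classical; see
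\cite[\S9]{Kli}, the explicit bounds in \cite{Paz,Str,HP}, and the extension to small
$z$ in \cite{Alp}. We include a proof that treats the ten constants together.

\begin{lem}\label{even}
We have $|\theta_{(0,0)}(0)|\geq\frac13$ and
$\displaystyle\prod_{m\text{ even}}|\theta_m(0)|\geq3^{-10}\,|\tau_{12}|\,e^{-3.5L}$.
\end{lem}

\begin{proof}
Let $m=(a,b)$ be even, and let $m_*$ be the characteristic with all entries $\frac12$.
For $(r,s)\in a+\Z_{\geq0}^2$, let $t(r,s)$ be the sum of the terms of $\theta_m(0)$
with $\nu=(\pm r,\pm s)$, and let $c(r,s)\in\{1,2,4\}$ be their number. Changing the
sign of $\nu_j$ multiplies $e^{2i\pi\nu\cdot b}=\pm1$ by $(-1)^{4a_jb_j}$, which is $-1$
for $m=m_*$ and $1$ for the other even $m$. Therefore
\[
t(r,s)=\pm c(r,s)\,e^{i\pi(r^2\tau_1+s^2\tau_2)}\,\phi(2\pi rs\,\tau_{12}),
\]
with $\phi=i\sin$ if $m=m_*$ and $\phi=\cos$ otherwise.

We compare $t(r,s)$ with $t(a)$. If $a_1a_2=0$, use $|\cos x|\le e^{|\Ima x|}$ and put
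$\kappa=c(r,s)/c(a)$. If $a=(\frac12,\frac12)$, put $\kappa=4rs$, an odd integer. Then
$\phi(\kappa x)/\phi(x)$ is a sum of $\kappa$ terms $\pm e^{ijx}$ with $|j|<\kappa$, so
$|\phi(\kappa x)|\le\kappa e^{(\kappa-1)|\Ima x|}|\phi(x)|$; use this with
$x=\pi\tau_{12}/2$. In both cases $|t(r,s)|\le\kappa e^{-\pi E}|t(a)|$, where $E$ is the
second expression in \eqref{gap}. With $q=\frac1{15}>e^{-\pi\sqrt3/2}$ we get
\[
|t(r,s)|\le\kappa\,q^{G(r,s)-G(a)}\,|t(a)|.
\]
For the three points $a+(1,0)$, $a+(0,1)$, $a+(1,1)$, the factors
$\kappa q^{G(r,s)-G(a)}$ add up to
\[
8q,\qquad 2q^{1/2}+2q^{3/2}+q^2,\qquad\text{or}\qquad 6q^{3/2}+9q^2,
\]
according as $a$ has zero, one or two nonzero entries. Each of these is less than
$0.56$. For $\ell\geq2$ there are $2\ell+1$ points with $\max\{r-a_1,s-a_2\}=\ell$, and
they satisfy $\kappa\le(2\ell+1)^2$ and $G(r,s)\geq\frac34\ell^2$. Their factors add up
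to at most
\[
\sum_{\ell\geq2}(2\ell+1)^3q^{(3\ell^2-1)/4}=125\,q^{11/4}+343\,q^{13/2}+\dots<0.08.
\]
It follows that $|\theta_m(0)|\geq\frac13|t(a)|$.

If $a_1a_2=0$, then $|t(a)|=c(a)e^{-\pi\mu_m}\geq e^{-\pi\mu_m}$, which proves the first
claim. Otherwise $|t(a)|=2|1\pm e^{i\pi\tau_{12}}|\,e^{-\pi\mu_m}$, with the minus sign
for $m_*$. Put $x_{12}=\Ree\tau_{12}$. Since $|x_{12}|\le\frac12$, we have
$|1+e^{i\pi\tau_{12}}|\geq1$ and
\[
|1-e^{i\pi\tau_{12}}|\geq\max\{|\sin\pi x_{12}|,\,1-e^{-\pi y_{12}}\}
\geq\max\{|x_{12}|,\,y_{12}e^{-y_{12}}\}\geq\tfrac12|\tau_{12}|e^{-y_{12}}.
\]
By \eqref{sum}, the product of the ten $|\theta_m(0)|$ is at least
$3^{-10}|\tau_{12}|e^{-\pi L-y_{12}}$. Finally $\pi L+y_{12}\le3.5L$ by \eqref{easy}.
\end{proof}

\begin{prop}\label{local}
Let $M\geq10^6$ and $z=\xi+\tau\eta$ with $\xi,\eta\in[-\frac2M,\frac2M]^2$. Suppose that
$\tau_{12}\neq0$ and that no odd $\theta_m$ vanishes at $z$. Then
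\[
\Lambda^-(z,\tau)-\Lambda^+(\tau)-\frac23\log10\ \geq\
\frac3{20}\Tr(\Ima\tau)+\frac15\log|\tau_{12}|+2\log\frac M{10^6}.
\]
\end{prop}

\begin{proof}
Put $\delta=8\cdot10^4/M<\frac19$. Lemmas \ref{near} and \ref{even}, with \eqref{sum},
give
\[
\frac{\max_m|\theta_m(z)|}{\max_m|\theta_m(0)|}\geq1-3\delta\geq\frac23,\qquad
\frac{\prod_{m\text{ even}}|\theta_m(0)|^{1/10}}{\prod_{m\text{ odd}}|\theta_m(z)|^{1/6}}
\geq\frac{\frac13|\tau_{12}|^{1/10}e^{-0.35L}}{\delta\,e^{-0.45L}}.
\]
Hence $\Lambda^-(z,\tau)-\Lambda^+(\tau)\geq\frac15L+\frac15\log|\tau_{12}|
+2\log\big(M/(3.6\cdot10^5)\big)$. We conclude with $L\geq\frac34\Tr(\Ima\tau)$ and
$3.6\cdot10^{1/3}<10$.
\end{proof}

\section{Global lower bound for the N\'eron--Tate height}

\subsection{Zero lemma and pigeonhole principle}

We need a multiple of $P$ that is close to the origin and outside $\mathcal W$. The
following use of Riemann--Roch is of a familiar kind; compare
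\cite[Proposition 1.5]{BG} and \cite[Lemma 8.1]{dJM}.

\begin{lem}\label{zero}
If $Q$ and $[2]Q$ both lie on $\mathcal W$, then $[2]Q=O$.
\end{lem}

\begin{proof}
Write $Q=[x-W]$ and $[2]Q=[x'-W']$. The divisors $2W$ and $2W'$ are canonical, so
$2x\sim x'+W'$. If these two divisors are equal, then $x=W'$ and $2x$ is canonical. If
they differ, then $h^0(2x)\geq2$, and $2x$ is canonical by Riemann--Roch. In both cases
$2x\sim2W$.
\end{proof}

\begin{lem}\label{pigeon}
Let $M>1$ be real, and let $P\in A(k)$ satisfy $[n]P\neq O$ for $1\le n\le2M^{4d}$. For
some $n$ in this range, $[n]P$ lies outside $\mathcal W$ and has, at every
$v\in M_k^\infty$, a coordinate $\xi_v+\tau_v\eta_v$ with
$\xi_v,\eta_v\in[-\frac2M,\frac2M]^2$.
\end{lem}

\begin{proof}
The point $P$ has four real coordinates at each archimedean place, so at most $4d$ in
all. Dirichlet's theorem on simultaneous approximation, which holds for real $M>1$ by
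Minkowski's convex body theorem, gives an integer $1\le n_0\le M^{4d}$ such that all
real coordinates of $[n_0]P$ are within $1/M$ of integers. Since $[2n_0]P\neq O$, Lemma
\ref{zero} shows that $n=n_0$ or $n=2n_0$ works.
\end{proof}

\subsection{Global lower bound: proof of Theorem \ref{main}}

Define $M\geq10^6$ by $B=2M^{4d}$, and take $n\le B$ from Lemma \ref{pigeon}. Apply the
Key Inequality \ref{key} to $Q=[n]P$, and Proposition \ref{local} at every archimedean
place. As $\sum_{v\in M_k^\infty}n_v=1$, we obtain
\[
d\,\hh(Q)\geq\frac3{20}\Trinf(A)+\frac15\log\sinf(A)-\frac1{10}\log\Nk(D)
+2d\log\frac M{10^6}.
\]
The last term equals $\frac12\log(B/B_0)$, and $\hh(Q)=n^2\hh(P)\le B^2\hh(P)$. \qed

\section{Corollaries}

\subsection{Versions A and B: proof of Theorem \ref{pazuki}}

Since $\Trinf(A)>0$ and $\Nk(D)\geq1$, Theorem \ref{main} gives the following
alternative for every $B\geq B_0$. Either $[n]P=O$ for some $1\le n\le B$, or
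\begin{equation}\label{final}
d\,B^2\,\hh(P)\geq0.12\,\Trinf(A)-\frac15\log R+\frac12\log\frac B{B_0}.
\end{equation}
Taking $B=B_1$ and dropping the last term gives Version A. Taking $B=B_0$ gives the same
statement with $10^6$ in place of $10087^{3^{16}}$.

For Version B take $B=B_2$. We have $B_1\geq2\cdot10^{6\cdot10^8d}$, so the condition
$R\geq10^{-10^8d}$ ensures $B_2\geq B_0$. The last two terms of \eqref{final} have a
nonnegative sum: this is clear if $R\le1$, and otherwise it follows from
$B_2/B_0\geq R^{10/3}$. For the statement with $\max\{1,R\}$, only the case $R<1$
remains, and there we take $B=B_1$. \qed

\subsection{Bound for the torsion: proof of Corollary \ref{torsion}}

For $B=B_0$ the right side of \eqref{final} is positive, so every torsion point of
$A(k)$ has order at most $B_0$. The torsion subgroup is generated by four elements, so
its order is at most $B_0^4$. \qed

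\subsection{Version B needs a condition on $R$}\label{range}

This paragraph is not used above. We construct geometrically simple Jacobians, with
monic quintic integral models, such that $d\le720$ and $R\to0$. Eventually $B_2<1$, and
then $P=O$ satisfies neither alternative of Version B.

We use Igusa's invariants $(J_2:J_4:J_6:J_{10})$ and his description of the moduli space
$\mathcal M_2$ \cite{Igu}. Let $(j_2:j_4:j_6:0)$, with $j_i\in\Z$, be the invariants of
the stable sextic $(X^3-XZ^2)^2$. For $t\in11\Z$, let $C_t$ be the curve with invariants
$(tj_2:t^2j_4:t^3j_6:1)$.

\emph{The discriminant is bounded.} The affine variety $\mathcal M_2$ is the quotient by
$\mathfrak S_6$ of the space of triples $(\lambda_1,\lambda_2,\lambda_3)$ for which
$x(x-1)\prod(x-\lambda_i)$ has discriminant $\Delta\neq0$. Along our family, the
$\lambda_i$ and $1/\Delta$ are therefore integral over $\Q[t]$. So there is an integer
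$N\geq1$, independent of $t$, such that the $N\lambda_i$ and $N/\Delta$ are algebraic
integers. They lie in a field $k$ of degree at most $720$. We take the model
$F=x(x-N)\prod(x-N\lambda_i)$ over $k$. Its discriminant $N^{20}\Delta$ divides $N^{21}$.

\emph{The Jacobian is geometrically simple.} Above $11$ the curve has potentially good
reduction, with invariants $(0:0:0:1)$, so the reduction is $y^2=x^5+1$. The prime $11$
splits completely in $\Q(\zeta_5)$, so the Frobenius of this curve is coprime to its
complex conjugate. None of its powers is real, hence each generates $\Q(\zeta_5)$. Thus
the reduction of $\Jac(C_t)$ is geometrically simple, and so is $\Jac(C_t)$.

\emph{The quantity $\sinf$ tends to infinity.} The invariants of $C_t$ are rational, so
all its conjugates are isomorphic over $\C$. They equal $(j_2:j_4:j_6:t^{-5})$. As
$t\to\infty$, the curve therefore tends to $y^2=(x^3-x)^2$, which consists of two
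rational curves meeting in three nodes. By the Picard--Lefschetz formula, in a suitable
basis $Y[\nu]=\ell_1\nu_1^2+\ell_2\nu_2^2+\ell_3(\nu_1+\nu_2)^2$ with all
$\ell_i\to\infty$. After reduction $y_{12}=\min_i\ell_i$. Hence $|\tau_{12,v}|\to\infty$
at every archimedean place, and $R\to0$.

\end{document}
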